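# Spectral sheaves and fusion for 3-D integrable Boltzmann weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the necessary and sufficient condition under which fusion of $\mathbb Z_N$ Boltzmann weights turns the modified tetrahedron equation into the ordinary one. Von Gehlen, Pakuliak and Sergeev gave a sufficient condition in terms of theta functions of a smooth curve. The complete answer is a one-dimensional sheaf on $(\mathbb P^1)^4$ with flags along the eight boundary divisors, subject to a non-vanishing condition. The curve may be singular, reducible or non-reduced, and the sheaf may have any rank. Each such datum gives a solution with scalar factor exactly 1 and can be recovered from the four matrices. Some of the new solutions are not limits of theta-function solutions of any genus.

Keywords: tetrahedron equation, fusion, spectral curves, 3-D integrable spin models

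## Introduction

Commuting layer-to-layer transfer matrices of a 3-D lattice model come from the tetrahedron equation (TE). Few solutions have both spectral parameters and finitely many states. The basic one is the Zamolodchikov–Bazhanov–Baxter (ZBB) model [1], whose vertex form was found in [2]. Its weights also obey a modified tetrahedron equation (MTE), with different parameters on the two sides [3–5]. These parameters solve classical Hirota equations, and we call such a solution a *background*.

Von Gehlen, Pakuliak and Sergeev [6] parameterized backgrounds by theta functions and fused the weights of a box into one matrix. Their main result is that the fused matrices obey the ordinary TE if the marked points are the divisors of four functions of degree $M$ on a curve of genus at most $(M-1)^2$. Periodicity of the $N$-th roots of the theta functions enters there as a further condition. The scalar factor of the equation is taken to be 1, although determinants show only that it is a root of unity. Whether fusion produces other solutions is not decided.

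In this paper we determine all of them.

- Every admissible *spectral sheaf* gives a solution of the TE, with no restriction on genus, singularities, rank or degrees. Periodic roots always exist, and for them the scalar factor is 1 (Theorem 1).
- A fused weight determines its background (Theorem 2). From this we deduce that the fused MTE has the same four matrices on both sides only if it comes from a spectral sheaf, and that the sheaf is unique (Theorem 3).
- Theta functions of smooth curves, together with all their limits, do not exhaust the solutions (Theorem 4).

Recent work has produced solutions from cluster algebras, quantum dilogarithms and state integrals [7], and has studied related transfer matrices at roots of unity [8]. To our knowledge it does not treat this classification.

Our methods have several sources. The classical equations describe quadrilateral lattices [9], whose theta-function solutions are known [10]. The passage from commuting difference operators to sheaves is due to Krichever and Mumford, and to Krichever and Novikov in higher rank [11]. The closest analogue of our reconstruction is the spectral transform of doubly periodic dimer models [12]. For the scalar factor we adapt the method of logarithmic parameters used by McPhail-Snyder and Reshetikhin for the holonomy Yang–Baxter equation [13]; see also [14] on the monodromy of such phases.

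Section 1 fixes the weights and section 2 their normalization. Section 3 constructs the solutions, and section 4 proves the converse. Special cases follow in section 5 and conclusions in section 6.

## 1. The R-matrix and its background

### 1.1 The classical equations

We use the dual lattice, so weights sit on unit cubes and spins on unit squares. The directions of $\mathbb Z^4$ are $0,1,2,3$, and a superscript $(i)$ denotes the shift $n\mapsto n+e_i$. A *box* is a product of finite or infinite intervals.

Attach a number $h_i(n)\neq0$ to each edge $[n,n+e_i]$ of a box and put $m_{ij}=h_i^{(j)}/h_i$. Consider the linear problem
$$\psi^{(ij)}=m_{ij}\,\psi^{(i)}+m_{ji}\,\psi^{(j)}-m_{ij}m_{ji}\,\psi .\tag{1}$$
We call $h$ a *background* if $\psi=h_k$ satisfies (1) on every cube, for all distinct $i,j,k$. These are the Hirota equations of [5,6] for the $N$-th powers of the line-section parameters. The coupling constants have been absorbed by a rescaling that does not change the weights.

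A *gauge transformation* is
$$h_i(n)\mapsto c_i(n_i)\,g(n)\,h_i(n),\qquad g(n)=\prod_a g_a(n_a).$$
It multiplies solutions of (1) by $g$.

Substituting (1) into itself on a background gives
$$\psi^{(ijk)}=\frac{h_i^{(jk)}}{h_i}\psi^{(i)}+\frac{h_j^{(ik)}}{h_j}\psi^{(j)}+\frac{h_k^{(ij)}}{h_k}\psi^{(k)}-(m_{ij}m_{jk}m_{ki}+m_{ji}m_{kj}m_{ik})\,\psi .\tag{2}$$
This is symmetric in $i,j,k$, so (1) is consistent on a cube.

For a background on $\mathbb Z^4$, let $\mathcal M$ be the vector space generated by symbols $\psi(n)$ modulo (1). Let $\mathcal M_B$ be the span of the $\psi(n)$ with $n$ in a box $B$.

**Lemma 1.** *For any $p\in B$, the vectors $\psi(n)$ with $n\in B$ on the four axes through $p$ form a basis of $\mathcal M_B$.*

**Proof:** Equation (1) expresses any corner of a square through the other three, so these vectors span. For independence we extend arbitrary values on the axes to a solution, by induction on the distance from $p$. The value at $n$ is computed from a square pointing towards $p$. Two such squares with a common direction lie in one cube and give the same value, since by (2) the solutions on a cube form a four-dimensional space. Any two such squares are linked by a chain of these pairs. □

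### 1.2 The Boltzmann weights

Let $N\ge2$ and $q=e^{2\pi i/N}$, and choose logarithms of all $h_i(n)$. A square with directions $i<j$ carries a space $\mathbb C^N$ and the numbers $u=m_{ij}^{-1/N}$, $w=m_{ji}^{-1/N}$.

A cube at $n$ with directions $i<j<k$ has three incoming squares: $1=(jk)$ at $n$, $2=(ik)$ at $n+e_j$, and $3=(ij)$ at $n$. The opposite squares are outgoing and are marked by primes. By construction,
$$u_2'u_3'=u_2u_3,\qquad w_1'w_2'=w_1w_2,\qquad u_1'/w_3'=u_1/w_3,\tag{3}$$
and the same holds for the logarithms. Define
$$(\xi_1,\dots,\xi_4)=\log\Big(\frac{u_2}{u_1},\frac{u_2'}{u_1'},\frac{u_2'}{u_1},\frac{u_2}{u_1'}\Big),\qquad(\eta_1,\dots,\eta_4)=\log\Big(1,\frac{w_1w_3}{u_3'w_2'},\frac{w_1}{u_3'},\frac{w_3}{w_2}\Big).$$
Equations (1) give $1-e^{N\xi_s}=e^{N\eta_s}(1-e^{N\xi_1})$ and $e^{N\xi_3}=m_{jk}/m_{ik}$. The cube is *regular* if $m_{ik}\ne m_{jk}$. It then defines four points $p_s=(x_s,y_s)$ on the curve $x^N+y^N=1$, with
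$$(x_1,\dots,x_4)=(q^{-1}e^{\xi_1},e^{\xi_2},q^{-1}e^{\xi_3},q^{-1}e^{\xi_4}),\qquad y_1:y_2:y_3:y_4=1:qe^{\eta_2}:qe^{\eta_3}:e^{\eta_4}.$$
With $W_p(0)=1$ and $W_p(n)/W_p(n-1)=y/(1-q^nx)$, the weight of [2,6] is
$$\langle\sigma|\mathbf R|\sigma'\rangle=\delta_{\sigma_2+\sigma_3,\sigma_2'+\sigma_3'}\,q^{(\sigma_1'-\sigma_1)\sigma_3'}\,\frac{W_{p_1}(\sigma_2-\sigma_1)W_{p_2}(\sigma_2'-\sigma_1')}{W_{p_3}(\sigma_2'-\sigma_1)W_{p_4}(\sigma_2-\sigma_1')}.\tag{4}$$

Let $X|\sigma\rangle=q^\sigma|\sigma\rangle$ and $Z|\sigma\rangle=|\sigma+1\rangle$. Put $Y=X_1^{-1}X_2$ and
$$\alpha=u_2/u_1,\qquad\beta=w_3/w_2,\qquad\gamma=w_1/u_3 .$$
The recursion for $W_p$ shows that $\mathbf R$ commutes with $Z_1Z_2$, $X_2X_3$ and $X_1Z_3^{-1}$, and that
$$\begin{aligned}(u_3'/u_3)\;\mathbf RX_3\mathbf R^{-1}&=\alpha YX_3+q\gamma(1-\alpha Y)Z_1,\\(\alpha w_3/w_3')\;\mathbf RZ_3^{-1}\mathbf R^{-1}&=Y^{-1}Z_3^{-1}+\beta(\alpha-Y^{-1})Z_2^{-1},\\(\beta w_1'/u_3)\;\mathbf RZ_1\mathbf R^{-1}&=\beta X_3+(\gamma Z_1-X_3)Z_2Z_3^{-1}.\end{aligned}\tag{5}$$
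This is Proposition 2 of [5], with $\kappa=q^{1/2}$ and with $(u,w)$ there replaced by $(-q^{-1/2}u,-w)$.

These six relations determine $\mathbf R$ up to a scalar. The prescribed images of the $X_r,Z_r$ obey the Weyl relations and have $N$-th power 1, and by continuity this remains true at non-regular cubes. Hence an invertible $\mathbf R$ exists there as well.

By (1), the $N$-th powers of the three prefactors in (5) are
$$\alpha^N+\gamma^N(1-\alpha^N),\qquad1+\beta^N(\alpha^N-1),\qquad\beta^N+\gamma^N-1.\tag{6}$$
We call $\alpha^N,\beta^N,\gamma^N$ the *invariants* of the cube.

**Lemma 2.** *Two backgrounds on a box of dimension at least three are gauge equivalent if and only if their invariants agree on every cube.*

**Proof:** Gauge transformations preserve the invariants. Conversely, let $\mu_{ij}$ be the ratio of the two values of $m_{ij}$. By (3) and (6), $\mu_{ij}$ depends only on $n_i,n_j$. Equality of the invariants then gives $\mu_{ij}=\mu_{kj}$. So $\mu_{ij}$ depends only on $j$ and $n_j$, and can be written $g_j(n_j+1)/g_j(n_j)$. The ratio of the two $h_i$, divided by $\prod_jg_j$, depends only on $n_i$. □

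### 1.3 Fusion

Fix positive integers $N_0,\dots,N_3$. For $i<j<k$ the fused weight is the ordered product
$$\mathfrak R_{ijk}(p)=\prod_{n_i=0\uparrow N_i-1}\ \prod_{n_j=N_j-1\downarrow0}\ \prod_{n_k=0\uparrow N_k-1}\mathbf R_{ijk}(p+n).\tag{7}$$
Subscripts denote directions, and the pair $(ij)$ carries the space $(\mathbb C^N)^{\otimes N_iN_j}$. For any background on $\prod_a[0,N_a]$ one has the MTE
$$\mathfrak R_{123}(0)\,\mathfrak R_{023}(N_1e_1)\,\mathfrak R_{013}(0)\,\mathfrak R_{012}(N_3e_3)=\rho\;\mathfrak R_{012}(0)\,\mathfrak R_{013}(N_2e_2)\,\mathfrak R_{023}(0)\,\mathfrak R_{123}(N_0e_0).\tag{8}$$

For a unit 4-cube the reason is as follows. As a substitution in $u_rX_r,w_rZ_r$, conjugation by $\mathbf R$ is Sergeev's rational map, which satisfies the TE ([4]; [5, Proposition 4]). Both sides of (8) therefore conjugate all Weyl matrices in the same way.

The general case is Theorem 2 of [6]. Its inductive proof applies the unit equation once to each 4-cube and uses nothing else about the background. In particular, $\rho$ is the product of the elementary factors.

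We say that a background *closes* if, for some choice of logarithms,
$$\mathfrak R_{ijk}(N_le_l)\propto\mathfrak R_{ijk}(0)\qquad\text{whenever }\{i,j,k,l\}=\{0,1,2,3\}.\tag{9}$$
This is the requirement, imposed in [6], that the same matrices occur on both sides of (8).

## 2. The scalar factor

**Proposition 1.** *There is a normalization $\widehat{\mathbf R}$ of $\mathbf R$, defined on all cubes and depending only on the $\xi_s,\eta_s$, for which $\rho=1$ in (8) for every background and every choice of logarithms.*

**Proof:** *The determinant.* Take a regular cube. Put $\ell=N(N-1)/2$ and $P(x)=\prod_{t=1}^{N-1}(1-q^tx)^{t-N}$, so that $\prod_{n=0}^{N-1}W_p(n)=y^\ell P(x)$.

Fix $\sigma_2+\sigma_3$. Up to diagonal factors and a permutation of columns, this block of (4) is the tensor product of $A_{ab}=q^{ab}/W_{p_3}(b-a)$ and $B_{ab}=1/W_{p_4}(b-a)$. Since
$$A_{ab}W_{p_3}(-a)=y_3^{-b}\prod_{t=1}^b(q^a-q^tx_3),\qquad B_{ab}W_{p_4}(-a)=y_4^{-b}\prod_{t=1}^b(1-q^{t-a}x_4),$$
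both determinants are of Vandermonde type. Hence
$$\det\mathbf R=\text{const}\cdot\left[\Big(\frac{x_4y_1y_2}{y_3^2y_4^2}\Big)^{\ell}\frac{P(x_1)P(x_2)}{P(x_3)P(x_4)}\right]^{N^2}=\text{const}\cdot\big[e^\mu G_1G_2G_3G_4\big]^{N^2},$$
where $\mu=\ell(\xi_4+\eta_2-2\eta_3)-N\eta_3$ and
$$G_1=P(x_1)/y_1^N,\qquad G_2=P(x_2),\qquad G_3=y_3^N/P(x_3),\qquad G_4=y_4^{N(1-N)}/P(x_4).$$

*The normalization.* Let $(\epsilon_s)=(1,1,-1,-1)$. As a function of $\xi=\xi_s$, $G_s$ has zeros and poles only at the points $2\pi it/N$, $t\in\mathbb Z$. Its order there is congruent to $-\epsilon_st$ modulo $N$. Therefore
$$\frac1N\,d\log G_s+\frac{\epsilon_s\,\xi}{2\pi i}\,d\log(1-e^{N\xi})$$
has simple poles with integer residues. It equals $d\log\Phi_s$ for a meromorphic function $\Phi_s$ on $\mathbb C$, a version of Faddeev's quantum dilogarithm. Set
$$\widehat{\mathbf R}=\mathbf R/\nu,\qquad\nu=\exp\Big(\frac\mu N-\frac N{4\pi i}\sum_s\epsilon_s\xi_s\eta_s\Big)\prod_s\Phi_s(\xi_s).$$
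Using $\sum_s\epsilon_s\xi_s=0$, and then expanding with (3), we get
$$d\log\det\widehat{\mathbf R}=-\frac{N^4}{4\pi i}\sum_s\epsilon_s(\xi_sd\eta_s-\eta_sd\xi_s)=-\frac{N^4}{4\pi i}\sum_{r=1}^3(\theta_r-\theta_r'),\tag{10}$$
where $\theta=\log u\,d\log w-\log w\,d\log u$ belongs to a single square.

The right side of (10) is holomorphic and closed at non-regular cubes too. Near such a cube, choose a holomorphic invertible solution of the six relations and rescale it to obey (10). On the connected set of nearby regular cubes it differs from $\widehat{\mathbf R}$ by a constant. So $\widehat{\mathbf R}$ extends holomorphically and invertibly.

*The factor is constant.* It suffices to treat a unit 4-cube. On each side of (8), the forms (10) telescope to the same six incoming and six outgoing squares. Taking determinants gives $d\rho=0$.

By (2), backgrounds on the 4-cube are parameterized by the 16 numbers $h_i,h_i^{(j)}$, subject only to the non-vanishing of the other 16. The latter are irreducible Laurent polynomials. Indeed, $h_k^{(ij)}$ is linear in $h_k^{(i)}$ with a monomial coefficient, and $h_l^{(ijk)}$ is a linear form in $h_l,h_l^{(i)},h_l^{(j)},h_l^{(k)}$ with coprime coefficients. After division by $h_k$ or $h_l$ they involve different sets of the $m$'s, so they define distinct hypersurfaces.

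Small loops around these hypersurfaces, together with loops in the 16-dimensional torus, realize all winding numbers of the 32 functions. The space of backgrounds with chosen logarithms is thus connected, and $\rho$ is constant on it.

*Its value.* Take $h\equiv1$ with all logarithms zero. The eight matrices then coincide, and $\alpha=\beta=\gamma=1$. The covector $\langle000|$ annihilates $1-Y$ and $1-Y^{-1}$. By (5) and the three commuting monomials, $\langle000|\widehat{\mathbf R}$ is fixed by $X_1,X_2,X_3$. It therefore equals $c\langle000|$ with $c\ne0$. Both products in (8) multiply $\langle000000|$ by $c^4$, so $\rho=1$. □

## 3. Solving the tetrahedron equation by spectral sheaves

### 3.1 Spectral data

Let $f_0,\dots,f_3$ be the coordinates of $(\mathbb P^1)^4$, and put $D_a=\{f_a=0\}$, $D_a'=\{f_a=\infty\}$. A *spectral datum* consists of:

1. a coherent sheaf $F$ with one-dimensional support $C$, with $\chi(F)=1$ and no nonzero subsheaf of finite support, such that the eight sets $C\cap D_a$, $C\cap D_a'$ are finite, nonempty and pairwise disjoint;
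2. composition series of $F/F(-D_a)$ and of $F(D_a')/F$, for each $a$.

The two series for a given $a$ have the same length $N_a$, because $D_a$ and $D_a'$ are linearly equivalent.

Near $D_a$ the series is a decreasing chain from $F$ to $f_aF$. Near $D_a'$ it is an increasing chain from $F$ to $f_aF$. Give $F$ the index 0, and extend both chains to all indices in $\mathbb Z$ by letting multiplication by $f_a$ raise the index by $N_a$.

For $n,n'\in\mathbb Z^4$, let $F_{n,n'}$ be the $n_a$-th member near $D_a$, the $n_a'$-th member near $D_a'$, and $F$ elsewhere. Then
$$\chi(F_{n,n'})=1+\sum_a(n_a'-n_a),\qquad f_bF_{n,n'}=F_{n+N_be_b,\,n'+N_be_b}.$$
The datum is *admissible* if
$$H^0(F_{n+e_a,\,n})=0\qquad\text{for all }n,a.\tag{11}$$
By periodicity these are finitely many conditions.

### 3.2 The tetrahedron equation

**Theorem 1.** *For every $N\ge2$, an admissible spectral datum defines a background on $\mathbb Z^4$ and a choice of logarithms for which all weights have the periods $N_ae_a$. The invertible matrices $\mathfrak R_{ijk}=\mathfrak R_{ijk}(0)$ satisfy*
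$$\mathfrak R_{123}\,\mathfrak R_{023}\,\mathfrak R_{013}\,\mathfrak R_{012}=\mathfrak R_{012}\,\mathfrak R_{013}\,\mathfrak R_{023}\,\mathfrak R_{123}.\tag{12}$$

**Proof:** *The background.* The sheaves in (11) have $\chi=0$, so their $H^1$ vanishes. For $n\le n'$, the sheaf $F_{n,n'}$ contains one of them with a quotient of finite support. Hence $\dim H^0(F_{n,n'})=1+\sum_a(n'_a-n_a)$. Choose a generator $\tilde\psi(n)$ of each line $H^0(F_{n,n})$, with $\tilde\psi(n+N_be_b)=f_b\tilde\psi(n)$.

The step between the members $k$ and $k+1$ of the chain at $D_a$ has length one. It is supported at a point $P_{a,k}$ and defines a linear functional $\lambda_{a,k}$. We normalize these by $\lambda_{a,k+N_a}(f_a\phi)=\lambda_{a,k}(\phi)$, and define $P'_{a,k}$, $\lambda'_{a,k}$ at $D_a'$ in the same way. By (11), the numbers
$$\tilde h_a(n)=\lambda_{a,n_a}(\tilde\psi(n)),\qquad\tilde h'_a(n)=\lambda'_{a,n_a}(\tilde\psi(n+e_a))$$
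are nonzero.

The four sections at the corners of a square lie in the three-dimensional space $H^0(F_{n,n+e_i+e_j})$. So there is a nontrivial relation
$$A\tilde\psi+B\tilde\psi^{(i)}+C\tilde\psi^{(j)}+D\tilde\psi^{(ij)}=0 .$$
Applying $\lambda_i,\lambda_j,\lambda_i',\lambda_j'$ gives
$$A\tilde h_i+C\tilde h_i^{(j)}=A\tilde h_j+B\tilde h_j^{(i)}=B\tilde h_i'+D\tilde h_i'^{(j)}=C\tilde h_j'+D\tilde h_j'^{(i)}=0.\tag{13}$$
All four coefficients are therefore nonzero. Computing $D/A$ in two ways shows that $r_a=\tilde h_a/\tilde h_a'$ obeys $r_ir_j^{(i)}=r_jr_i^{(j)}$. Hence $r_a=g^{(a)}/g$ for some nowhere vanishing function $g$.

Put $\psi=g\tilde\psi$ and $h_a=g\tilde h_a$. The primed and unprimed values now coincide, and (13) turns the relation into (1). Applying $\lambda_{k,n_k}$ to (1) shows that $h$ is a background.

*Periodic logarithms.* The function $\tilde h_a$ is periodic in direction $a$. A shift by $N_be_b$ with $b\neq a$ multiplies it by $f_b(P_{a,n_a})$. We may therefore choose
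$$\log\tilde h_a=\sum_{b\ne a}\frac{n_b}{N_b}\log f_b(P_{a,n_a})+\text{periodic},$$
with $\log f_b(P_{a,k})$ periodic in $k$. The differences $\Delta_b\log\tilde h_a$, $b\ne a$, are then periodic.

The function $\tilde h_a'$ has the multipliers $f_b(P'_{a,n_a})$. It follows that
$$g(n+N_be_b)/g(n)=\prod_a\phi_{ba}(n_a),$$
where $\phi_{bb}$ is constant and $\phi_{ba}(k+1)/\phi_{ba}(k)$ is periodic. The constant $\phi_{ba}(k+N_a)/\phi_{ba}(k)$ is symmetric in $a,b$, because the two translations commute.

Choose symmetric logarithms $c_{ab}$ of these constants, with $c_{aa}=0$. Write $\phi_{ba}(k)=\exp(c_{ab}k/N_a+p_{ba}(k))$ with $p_{ba}$ periodic and $p_{bb}$ constant, and set
$$Q(n)=\sum_{a<b}c_{ab}\frac{n_an_b}{N_aN_b}+\sum_{a,b}p_{ba}(n_a)\frac{n_b}{N_b}.$$
Then $ge^{-Q}$ is periodic, so we can take $\log g=Q+\text{periodic}$. The mixed differences $\Delta_a\Delta_b\log g$, $a\ne b$, are periodic.

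Put $\log h_a=\log g+\log\tilde h_a$. By their definition, $N\xi_s$ and $N\eta_s$ are sums of differences $\log m_{ij}(n)-\log m_{i'j}(n')$ with $n_j=n_j'$. Each such difference is a combination of the periodic functions just found. So the $\xi_s,\eta_s$ are periodic, and with them $\widehat{\mathbf R}$.

Equation (8) and Proposition 1 now give (12). Since the same four matrices occur on both sides, (12) also holds for the unnormalized weights (4). □

Up to the choice of logarithms, $\mathfrak R_{ijk}$ depends only on $F$ and on $f_i,f_j,f_k$ with their chains. These play the role of the spectral parameters.

The space $H^0(F_{n,n+e_k})$ has the basis $\psi,\psi^{(k)}$, on which $\lambda_i,\lambda_j$ have determinant $h_ih_j(m_{jk}-m_{ik})$. A cube is therefore regular exactly when
$$H^0(F_{n+e_i+e_j,\,n+e_k})=0.\tag{14}$$

## 4. Completeness

### 4.1 A fused weight determines its background

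Condition (9) concerns whole products, and it is not clear at first that it constrains the individual factors.

**Theorem 2.** *If two backgrounds on a three-dimensional box have proportional fused weights, they are gauge equivalent.*

**Proof:** Write the two products (7) as $\mathbf R_1\cdots\mathbf R_K$ and $\tilde{\mathbf R}_1\cdots\tilde{\mathbf R}_K$. By a *monomial* we mean a nonzero multiple of a product of Weyl matrices. We show by induction on $s$ that
$$\tilde{\mathbf R}_s\cdots\tilde{\mathbf R}_K=G\,\mathbf R_s\cdots\mathbf R_K\tag{15}$$
for a monomial $G$, and that the $s$-th cubes have equal invariants. For $s=1$, (15) is the hypothesis.

Let $V_1,V_2,V_3$ be the spaces of $\mathbf R_s$. The space $V_3$ is used only by the cubes of one row, with $n_i,n_j$ fixed. These cubes are consecutive in (7), and their other spaces are all different. The first formula in (5) is affine in $X_3$, and the second is affine in $Z_3^{-1}$. Iterating along the row gives, for $O=X_3$ and for $O=Z_3^{-1}$,
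$$(\mathbf R_s\cdots\mathbf R_K)\,O\,(\mathbf R_s\cdots\mathbf R_K)^{-1}=A\cdot\mathbf R_sO\mathbf R_s^{-1}+B .$$
Here $A$ is a monomial, and both $A$ and $B$ act trivially on $V_1\otimes V_2\otimes V_3$.

Since $O$ is traceless, the partial trace over these three spaces isolates $B$. Thus (15) implies
$$G^{-1}\tilde{\mathbf R}_sO\tilde{\mathbf R}_s^{-1}G\propto\mathbf R_sO\mathbf R_s^{-1}.$$
Conjugation by $G$ acts on the right sides of (5), up to overall factors, by multiplying $\tilde\alpha,\tilde\beta,\tilde\gamma$ by powers of $q$. Each of the first two formulas contains three linearly independent monomials, also for $N=2$. The ratios of their coefficients determine $\alpha,\beta,\gamma$. So the modified values of $\tilde\alpha,\tilde\beta,\tilde\gamma$ equal $\alpha,\beta,\gamma$, and the invariants agree.

By all six relations, $G^{-1}\tilde{\mathbf R}_s$ and $\mathbf R_s$ now conjugate every Weyl generator into proportional operators. Hence $G'=\tilde{\mathbf R}_s^{-1}G\,\mathbf R_s$ is a monomial, which gives (15) for $s+1$. Lemma 2 completes the proof. □

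### 4.2 Reconstruction of the sheaf

**Theorem 3.** *A background on $\prod_a[0,N_a]$ closes if and only if it is gauge equivalent to the background of an admissible spectral datum with lengths $N_a$. The four fused matrices determine this datum, up to isomorphism and constant rescalings of the $f_a$.*

**Proof:** Sufficiency is Theorem 1. Suppose that the background closes.

*Periodic extension.* By Theorem 2, opposite faces of the box are gauge equivalent. A copy of the background translated by $N_0e_0$ can therefore be gauge transformed to agree with the original on the common face. Repeating this extends the background to all $n_0\in\mathbb Z$, with periodic invariants.

The opposite faces in direction 1 still have equal invariants, so Lemma 2 lets us continue in that direction, and then in the remaining two. We obtain a background on $\mathbb Z^4$ with periodic invariants.

*Commuting translations.* By Lemma 2, translation by $N_be_b$ is a gauge transformation. It induces an automorphism $T_b$ of $\mathcal M$ that sends each $\psi(n)$ to a multiple of $\psi(n+N_be_b)$.

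The commutator $T_aT_bT_a^{-1}T_b^{-1}$ rescales each $\psi(n)$ and preserves (1). Any three corners of a square are independent, so the commutator is a scalar. For $c\ne a,b$, both $T_a$ and $T_b$ act on $\mathcal M_{\{n_c\ge0\}}/\mathcal M_{\{n_c\ge1\}}$, which is one-dimensional by Lemma 1. The scalar is therefore 1. We let $f_a$ act on $\mathcal M$ as $T_a$.

*The sheaves.* Cover $(\mathbb P^1)^4$ by the 16 charts with coordinate rings $\mathbb C[f_0^{\sigma_0},\dots,f_3^{\sigma_3}]$, $\sigma_a=\pm1$. Given $n,n'$, assign to the chart $\sigma$ the module
$$\mathrm{span}\{\psi(k):\ k_a\ge n_a\text{ if }\sigma_a=1,\quad k_a\le n_a'\text{ if }\sigma_a=-1\}.$$
It is generated by the vectors of one period cell. Inverting $f_a^{\sigma_a}$ removes the condition on $k_a$. These modules therefore glue to a coherent sheaf $F_{n,n'}$. Put $F=F_{0,0}$.

By Lemma 1, $F_{n,n'}/F_{n+e_a,n'}$ is one-dimensional on every chart with $\sigma_a=1$ and on all their overlaps, and it vanishes on the other charts. So it has length one, and is supported at a point of $D_a$ lying on no other boundary divisor. The same holds at $D_a'$.

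This gives the composition series and shows that the eight boundary sets are finite, nonempty and disjoint. The support meets the ample divisor $\sum_aD_a$ in a nonempty finite set that is disjoint from $\sum_aD_a'$, so it has dimension one.

*Cohomology.* Let $n\le n'$ and choose $p\in[n,n']$. The box of each chart, and of each intersection of charts, contains $p$. By Lemma 1, the Čech complex splits into a direct sum over the vectors on the axes through $p$.

A vector with its position in $[n,n']$ contributes the cochain complex of the simplex on the 16 charts. Any other vector contributes the complex of this simplex relative to a nonempty face, which is acyclic. Hence
$$H^0(F_{n,n'})=\mathcal M_{[n,n']},\qquad H^{>0}(F_{n,n'})=0 .$$
In particular $\chi(F)=1$, and
$$H^0(F_{n+e_a,n})\subset\mathbb C\psi(n)\cap\mathbb C\psi(n+e_a)=0 .$$
A subsheaf of $F$ with finite support avoids the boundary, because the chart coordinates act injectively on $\mathcal M$. It is then a subsheaf of $F_{n+e_a,n}$ and must vanish. So the datum is admissible.

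The background of this datum comes from sections $g(n)\psi(n)$ that satisfy an equation of the form (1). In (1), the coefficient of $\psi$ is minus the product of the other two coefficients. This forces $gg^{(ij)}=g^{(i)}g^{(j)}$, so the two backgrounds are gauge equivalent.

*Uniqueness.* Start from any admissible datum. For $n\le n'$, the sections $\psi(k)$ on the axes through a point of $[n,n']$ are independent, as one sees by applying $\lambda$ or $\lambda'$ at the outermost terms of a relation. By dimension they form a basis of $H^0(F_{n,n'})$. The construction above therefore returns $F$ and its chains, with $T_a$ a constant multiple of $f_a$.

Finally, by Theorem 2 the four matrices determine the invariants on the four faces through the origin. The proof of Lemma 2 then fixes $h$ on the coordinate planes up to a single gauge transformation, and (1) determines the remaining values. □

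## 5. Special cases

A sheaf on a curve with four functions gives a datum by direct image, provided that the map to $(\mathbb P^1)^4$ is finite and the conditions of section 3.1 hold.

### 5.1 Theta functions

Take a line bundle of degree $g$ on a smooth curve of genus $g$, and four nonconstant functions with disjoint divisors. The chains are orderings of the zeros and poles. In the notation of [6], for $n\ge0$,
$$\psi(n)(P)\propto\Theta(\mathbf v+\mathbf I_n+\mathbf I^Q_P)\prod_a\prod_{k=0}^{n_a-1}\frac{E(P,P_{a,k})}{E(P,P'_{a,k})}.$$
Evaluation at $P_{a,n_a}$ gives the line-section parameters of [6], up to the rescalings of section 1.1. Condition (11) says that their theta functions do not vanish.

Thus Theorem 3 of [6] holds for every genus and for unequal degrees, with the roots constructed above and with $\rho=1$. The ZBB and chessboard models are included, as explained in [6].

### 5.2 Higher rank on the sphere

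Let $f_a=(t-P_a)/(t-P_a')$, with eight distinct points. Let $F$ be the sheaf of $\mathbb C^r$-valued functions that vanish at $t=\infty$ and have at most a simple pole at a further point $Q$, with residue in a fixed line $\mathbb C\mu_*$. Then $N_a=r$.

The chains are given by bases of covectors $\lambda_{a,k}$ at $P_a$ and of vectors $\mu_{a,k}$ at $P_a'$, for $0\le k<r$. Define
$$K_{(a,k),(b,l)}=\frac{\lambda_{a,k}(\mu_{b,l})}{P_a-P_b'},\qquad K_{(a,k),*}=\frac{\lambda_{a,k}(\mu_*)}{P_a-Q},$$
and let $S=\{(b,l):l<n_b\}$. On the box $[0,r]^4$ the background is
$$h_a(n)=\det K\big[\text{rows }(a,n_a),S;\ \text{columns }*,S\big].\tag{16}$$
Indeed, replacing the first row by the vectors $\mu_*/(t-Q)$ and $\mu_{b,l}/(t-P_b')$ gives a section $\psi(n)$ of $F_{n,n}$. Both $\lambda_{a,n_a}(\psi(n)(P_a))$ and minus the coefficient of $\mu_{a,n_a}/(t-P_a')$ in $\psi(n+e_a)$ equal (16).

For coordinate bases and a suitable coordinate vector $\mu_*$, any given minor (16) is a product of Cauchy determinants. Generic flags are therefore admissible.

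The eight points and eight flags have $8+4r(r-1)$ parameters. Möbius transformations remove 3, and automorphisms of $F$ remove at most $r^2-1$. By Theorem 3, the solutions of (12) depend on at least $3r^2-4r+6$ independent parameters. For $r=1$ these are the five parameters of the ZBB tetrahedron equation.

### 5.3 Solutions beyond theta functions

A vector bundle may be the direct image of a line bundle on a covering curve. The last example therefore does not show that theta functions are insufficient. The next one does.

**Theorem 4.** *There are admissible data with $N_0=3$, $N_1=5$ and all cubes regular, whose backgrounds are not limits of backgrounds with the same $N_a$ defined by line bundles or vector bundles on smooth connected curves of any genus.*

**Proof:** Let $\Gamma$ be hyperelliptic of genus $g\ge9$. Take $f_0$ of degree 2, and let $f_1$ be a rational function of $f_0$ of degree 2. Choose $f_2$ so that $f_0,f_2$ generate the function field, and take any nonconstant $f_3$.

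Attach a line $L$ to $\Gamma$ at three general points. Extend each $f_a$ to $L$ as the Möbius function with the required three values. After a general Möbius transformation of each $f_a$, the zeros and poles are simple, distinct and away from the nodes. We have $N_0=3$ and $N_1=5$. Order the zeros and poles so that, for each $a$, the zero and the pole on $L$ have the same index.

Let $F$ be a general line bundle of degree $g+1$ on $\Gamma$ and degree 1 on $L$, so that $\chi(F)=1$. Each sheaf in (11) or (14) has degree $g-1+k$ on $\Gamma$ and degree $2-k$ on $L$, for some $0\le k\le3$.

Evaluation at the three nodes embeds its sections on $\Gamma$ as a $k$-dimensional subspace of $\mathbb C^3$. It embeds the sections on $L$ as a $(3-k)$-dimensional subspace with all Plücker coordinates nonzero. By Laplace expansion, the determinant of the matching conditions is a nonzero polynomial in the three gluing constants. So (11) and (14) hold for general $F$.

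Now consider a bundle on a smooth connected curve $\Gamma'$ with $N_0=3$ and $N_1=5$. Its rank divides both numbers and so equals 1. The functions $f_0,f_1$ have coprime degrees and generate the function field. Hence $\Gamma'$ has genus at most $(3-1)(5-1)=8$.

For any admissible datum, equations (1) on the $(0,2)$ plane give a square presentation matrix, over $\mathbb C[f_0^{\pm1},f_2^{\pm1}]$, of the sections of $F$ where $f_0,f_2\ne0,\infty$. Its determinant vanishes exactly on the projection of the support to the $(f_0,f_2)$ torus. With the normalization $T_b\psi(0)=\psi(N_be_b)$, this determinant depends continuously on the background.

If our background were a limit of the stated kind, its projected curve would lie in a limit of images of curves of genus at most 8, mapped with fixed degrees. By stable reduction, every component of such a limit has geometric genus at most 8. But one component is birational to $\Gamma$, a contradiction. □

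## 6. Conclusions

The fused MTE becomes an ordinary TE precisely on the backgrounds of admissible spectral sheaves. For each such sheaf the $N$-th roots can be chosen periodically with scalar factor 1, and the four resulting matrices determine the sheaf. The theta-function weights of [6] are the case of a line bundle on a smooth curve, and even their closure is a proper part of the solution set.

The classification concerns the fusion scheme, in which the four boxes are faces of one nowhere vanishing background. We have not examined whether products of the weights (4) can satisfy the TE outside this scheme. The free energy of the new models also remains open.
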